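\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bM{{\mathbb M}}
\def\cH{{\cal H}}
\def\cO{{\cal O}}
\def\cU{{\cal U}}
\def\cN{{\cal N}}
\def\cC{{\cal C}}
\def\cD{\mathscr{D}}
\def\gA{{\mathfrak A}}
\def\gB{{\mathfrak B}}
\def\gL{{\mathfrak L}}
\def\one{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\hfill{\sl Claude. Autonomous unpublished manuscript}
\bigskip

\noindent{\large\bf Particles in Large Laboratories: Modular Hamiltonians,
Dark Counts, and Local Position Measurements in Massive QFT}
\bigskip

\begin{abstract}
We consider an arbitrary, possibly interacting, Araki--Haag--Kastler theory with a
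mass gap. We prove that the vacuum modular Hamiltonian of a dilated double cone
$R\cO$, divided by $R$, converges on one-particle states as $R\to+\infty$. The limit
is an explicit function of the four-momentum which does not depend on the theory. It
is the minimum, over all wedges containing $\cO$, of $2\pi$ times the classical boost
charge of the particle. For a particle crossing the center of a unit double cone it
equals $\pi(H+M)$, where $H$ is the energy and $M$ the mass.
This function gives two exact exponential rates. Where it is positive, it determines
the smallest dark-count probability of a local detector of the particle. Where it is
negative, it determines the cost of creating the particle from a distance by means of
the Reeh--Schlieder theorem.
We finally show that every localization observable of a particle can be reproduced,
inside a convex laboratory, by a POVM with effects in the algebra of that laboratory.
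Its dark-count probability is $e^{-2\pi mD}$ to leading exponential order, where $D$
is the distance between the sensitive region and the walls, and this rate is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Localization, Locality, and Modular Theory}

The effects of a positive-energy localization observable cannot commute at spacelike
separation \cite{HC}. Hence they are not local operators in the sense of Araki, Haag
and Kastler (AHK). Moretti proposed in \cite{M1} that commutativity is recovered when
the measurement is confined to a finite laboratory. In \cite{M2} he constructed, for
the free scalar field, conditional POVMs whose effects do belong to the local von
Neumann algebras. His construction leaves three questions open.
\begin{itemize}
\item[(1)] Can local POVMs reproduce the position statistics of a particle, also in
the presence of interaction? Those of \cite{M2} are tied to the free field, and they
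are related to a localization observable only through unitary operators whose role is
not understood.
\item[(2)] By the Reeh--Schlieder theorem every local detector sometimes clicks in
the vacuum. How small can the probability of these {\em dark counts} be?
\item[(3)] What is the relation with modular theory, on which the localization scheme
of Lechner and de Oliveira \cite{LdO} is based?
\end{itemize}
We treat these questions for laboratories much larger than the Compton wavelength, in
a general massive theory. The central object is the vacuum modular Hamiltonian
$K(\cO)$ of a double cone. Modular Hamiltonians are known for wedges \cite{BW} and,
in the conformal case, for double cones \cite{HL}. Finding $K(\cO)$ in a massive
theory is a long-standing problem of local quantum physics.

Our main result, Theorem \ref{MAIN}, computes $K(\cO)$ on one-particle states to
leading order in the size of $\cO$. For {\em every} double cone $\cO$, containing the
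origin or not, and every one-particle vector $\psi$,
\begin{equation}\label{LIMIT}
e^{itK(R\cO)/R}\psi\ \to\ e^{it\kappa_\cO(P)}\psi\quad\mbox{as $R\to+\infty$,}
\qquad \kappa_\cO(p):=\min_{W\supset\cO}\kappa_W(p)\:.
\end{equation}
Here $P$ is the four-momentum and $W$ ranges over the wedges. The number
$\kappa_W(p)$ is $2\pi$ times the boost charge, relative to $W$, of a classical
particle of momentum $p$ passing through the origin. The minimum can be computed.
Suppose that $\cO$ has radius $1$ and that the particle crosses its base at the
position $\vec x$ relative to the center, with energy $E$ and mass $m$. Then
\begin{equation}\label{FORMULA}
\kappa_\cO(p)=\pi\sup_{|q|<m}\,(E+q)\left(1-\frac{E^2x_\parallel^2}{E^2-q^2}
-\frac{m^2x_\perp^2}{m^2-q^2}\right),
\end{equation}
where $x_\parallel$ and $x_\perp$ are the components of $\vec x$ parallel and
orthogonal to $\vec p$. At the center one finds $\pi(E+m)$. Thus, in contrast with
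the conformal case, the modular Hamiltonian of a large double cone does not become
proportional to the energy there.

The function $\kappa_\cO$ has an exact operational meaning (Theorem \ref{RATES}). In
the following, probabilities are given to leading exponential order.
\begin{itemize}
\item If the worldline of the particle meets the laboratory, then $\kappa_\cO>0$. The
best local detector of the particle has dark-count probability $e^{-R\kappa_\cO}$. A
detector with a larger exponent does not see the particle at all.
\item If the worldline misses the laboratory, then $\kappa_\cO\leq0$. The best local
operation which creates the particle out of the vacuum succeeds with probability
$e^{-R|\kappa_\cO|}$. For a slow particle at distance $D\geq2R$ from the center of a
laboratory of radius $R$, this is $\exp(-\pi mD^2/2R)$.
\end{itemize}
The second statement is a sharp quantitative form of the Reeh--Schlieder theorem.

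Theorem \ref{LOCAL} and Corollary \ref{POVM} answer question (1). They transfer every
one-particle POVM, in particular the causal localization observables of
\cite{C,M2}, to the algebra of a convex laboratory. The statistics of a particle in
the sensitive region are preserved, and the dark counts have the smallest possible
exponential rate.

Let us compare these results with earlier work. In general theories, Fredenhagen
\cite{F} related the modular operators of a double cone and of a wedge near a common
boundary point. Longo \cite{L} proved the one-sided bound $K\leq2\pi RH$ for a region
of width $2R$, and further bounds appear in \cite{HLM,CMS}. For the massive free
field there are the numerical results of \cite{BCM} and, in two spacetime dimensions,
the recent solution of \cite{AF}. For a particle at rest inside the laboratory,
(\ref{FORMULA}) gives $2\pi m(1-|\vec x|)$, which agrees with the triangular profile
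observed in free chains \cite{EDTP}. We know of no earlier determination of the limit
(\ref{LIMIT}), or of the two rates, for interacting theories.

Several ideas used below come from elsewhere. Comparison with wedges and double cones
was used in \cite{ABCH,ACHP} to bound local temperatures at high energy. Falcone and
Conti \cite{FC} bound the efficiency of a detector in terms of its dark counts by
creating the state from outside the laboratory, and our converse bounds use the same
argument. The role of superoscillating functions in remote state preparation was
found, for free fields, in \cite{BKR}. Conformal maps of the complex time plane are a
classical way to combine locality and positivity of the energy \cite{BuW}. Our
counters are modeled on those of Araki and Haag \cite{AH}.

The new ingredient is a minimax identity in Lorentzian geometry, Theorem
\ref{MINIMAX}. Smearing a local operator along a timelike segment inside $\cO$ bounds
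the modular energy from below, whereas a wedge containing $\cO$ bounds it from above.
The identity says that the best segment and the best wedge give the same number.

\subsection{Structure of this work}

Section \ref{SECGEO} is purely geometric and contains the minimax identity. In
Section \ref{SECCRE} we turn segments into local operators. Section \ref{SECMOD}
proves (\ref{LIMIT}) and gives two-sided bounds on the rest of the Hilbert space. The
rates of dark counts and of remote creation are derived in Section \ref{SECRAT}, and
the local POVMs are constructed in Section \ref{SECPOVM}. Section \ref{CONC} lists
what remains open. Two computations are postponed to the appendix.

\subsection{Notions and notations}

We set $\hbar$ and the speed of light equal to $1$. Limits refer to $R\to+\infty$,
and $C$ denotes constants independent of $R\geq1$. The symbol $\cD$ denotes smooth
compactly supported functions. Spectral projectors are written as $\one(T>c)$,
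$\one(P\in\cN)$, and so on. An {\bf effect} is an operator $Q$ with $0\leq Q\leq I$.
\medskip

\noindent{\bf A. Minkowski spacetime}. We identify $\bM$ with $\bR^4$ and use the
signature $(+,-,-,-)$, opposite to that of \cite{M2}. The open future cone is $V_+$,
and $|v|:=\sqrt{v\cdot v}$ for $v\in\overline{V_+}$. The Euclidean norm of $\bR^4$ is
$|\cdot|_e$, and $e_0:=(1,\vec 0)$. The {\bf double cone} with tips $o_-,o_+$, where
$o_+-o_-\in V_+$, is $\cO=(o_-+V_+)\cap(o_+-V_+)$. A {\bf wedge} is a set
\begin{equation}\label{WEDGE}
W=\{y\in\bM\:|\:\ell_1\cdot y>a_1\,,\ \ell_2\cdot y<a_2\}\:,
\end{equation}
where $\ell_1,\ell_2$ are non-parallel future-directed lightlike vectors and
$a_1,a_2\in\bR$. Reversing both inequalities gives the {\bf opposite wedge} $W'$,
which is causally separated from $W$. The {\bf laboratory} based on a bounded open
set $\Delta_0\subset\bR^3$ is
$L(\Delta_0):=\{(t,\vec x)\:|\:|t|<{\rm dist}(\vec x,\bR^3\setminus\Delta_0)\}$.
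\medskip

\noindent{\bf B. Massive AHK theories}. We consider von Neumann algebras $\gA(\cU)$,
labeled by the open sets $\cU\subset\bM$ and acting on a Hilbert space $\cH$, with
the following standard properties \cite{A}.
\begin{itemize}
\item[(A1)] The map $\cU\mapsto\gA(\cU)$ preserves inclusions, and the algebras of
causally separated sets commute.
\item[(A2)] There is a strongly continuous unitary representation $U(y)=e^{iy\cdot P}$
of the translations with $U(y)\gA(\cU)U(y)^\dagger=\gA(\cU+y)$ and
$\sigma(P)\subset\overline{V_+}$. We write $H:=P^0$ and $M:=|P|$.
\item[(A3)] The kernel of $M$ is spanned by a translation-invariant unit vector
$\Omega$, which is cyclic for $\gA(\cU)$ whenever $\cU\neq\varnothing$. The smallest
accumulation point $m_c\leq+\infty$ of $\sigma(M)$ is strictly positive.
\end{itemize}
The points $m$ of $\sigma(M)\cap(0,m_c)$ are isolated eigenvalues of $M$, with
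eigenspaces $\cH_m$. The {\bf one-particle space} is $\cH^{(1)}:=\bigoplus_m\cH_m$.
No fields are assumed to exist, and Lorentz covariance is used only in Section
\ref{SECPOVM}.
\medskip

\noindent{\bf C. Smearing and modular Hamiltonians}. An operator $B$ is {\bf local}
if it belongs to $\gA(\cU)$ for a bounded $\cU$. We put $B(y):=U(y)BU(y)^\dagger$. For
a finite complex measure $\nu$ on $\bM$, or an integrable function, we put
$B[\nu]:=\int B(y)d\nu(y)$ and $\hat\nu(p):=\int e^{ip\cdot y}d\nu(y)$. The same
convention for the Fourier transform is used on $\bR$. Then
\begin{equation}\label{SMEAR}
B[\nu]\Omega=\hat\nu(P)B\Omega\:,\qquad
B[\nu]^\dagger\Omega=\overline{\hat\nu}(-P)B^\dagger\Omega\:.
\end{equation}
If $\cU$ is a double cone or a wedge, $\Omega$ is cyclic and separating for
$\gA(\cU)$. We write the Tomita--Takesaki modular operator as $e^{-K(\cU)}$ and call
$K(\cU)$ the {\bf modular Hamiltonian}. For $A\in\gA(\cU)$ and $A'\in\gA(\cU)'$,
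\begin{equation}\label{TOMITA}
\|e^{-K(\cU)/2}A\Omega\|=\|A^\dagger\Omega\|\:,\qquad
\|e^{K(\cU)/2}A'\Omega\|=\|A'^\dagger\Omega\|\:.
\end{equation}

\section{Wedges, chords, and the function $\kappa_\cO$}\label{SECGEO}

\subsection{The smallest boost charge}

\begin{definition}
For the wedge (\ref{WEDGE}), a double cone $\cO$, and $p\in V_+$, we define
$$
\kappa_W(p):=2\pi\,\frac{a_2\,\ell_1\cdot p-a_1\,\ell_2\cdot p}{\ell_1\cdot\ell_2}\:,
\qquad \kappa_\cO(p):=\inf_{W\supset\cO}\kappa_W(p)\:.
$$
\hfill$\blacksquare$
\end{definition}

\noindent These functions are unchanged when the region is translated along $p$, and
they are multiplied by $R$ when it is dilated by $R$. Directly from the definition,
\begin{equation}\label{EASY}
\kappa_{W'}=-\kappa_W\:,\qquad
\kappa_W(p)=2\pi d\,p^0\quad\mbox{if $W=\{\vec n\cdot\vec x<d-|t|\}$, $|\vec n|=1$.}
\end{equation}

\begin{proposition}\label{KAPPA}
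Let $\cO$ be a double cone with tips $o_\pm$. The following facts hold.
\begin{itemize}
\item[(a)] The infimum defining $\kappa_\cO(p)$ is attained, and it is a continuous
function of $(o_-,o_+,p)$.
\item[(b)] If $o_\pm=(\pm1,-\vec x)$ with $\vec x\in\bR^3$, $p=(E,\vec p)$, and
$m=|p|$, then (\ref{FORMULA}) holds. In particular $\kappa_\cO(p)=\pi(E+m)$ for
$\vec x=0$. For $\vec p=0$,
\begin{equation}\label{REST}
\kappa_\cO(p)=2\pi m(1-|\vec x|)\quad\mbox{if $|\vec x|\leq2$,}\qquad
\kappa_\cO(p)=-\frac{\pi m}{2}|\vec x|^2\quad\mbox{if $|\vec x|\geq2$.}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(a) The wedge (\ref{WEDGE}) contains $\cO$ if and only if $a_1\leq\ell_1\cdot o_-$
and $a_2\geq\ell_2\cdot o_+$. It suffices to consider equality in both. With
$\ell_i=(1,\vec n_i)$ we must therefore minimize
\begin{equation}\label{RATIO}
\frac{(\ell_1\cdot p)(\ell_2\cdot o_+)-(\ell_2\cdot p)(\ell_1\cdot o_-)}
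{1-\vec n_1\cdot\vec n_2}
\end{equation}
over pairs of distinct unit vectors. The numerator is continuous on $S^2\times S^2$
and strictly positive on the diagonal. Hence (\ref{RATIO}) tends to $+\infty$ at the
diagonal, locally uniformly in $(o_-,o_+,p)$, and (a) follows by compactness.

(b) See Appendix \ref{APP}.
\end{proof}

\subsection{A minimax identity}

\begin{definition}
Let $\cU$ be a wedge or a double cone, $p\in V_+$, and $m:=|p|$. A {\bf $p$-chord} of
$\cU$ consists of points $y_1,y_2\in\cU$ and a number $\theta\in\bR\setminus\{0,1\}$
such that
$$
v:=y_2-y_1\in V_+\qquad\mbox{and}\qquad (1-\theta)y_1+\theta y_2\in\bR p\:.
$$
Its {\bf value} is
\begin{equation}\label{VALUE}
2\pi\left(b\,p\cdot v+|b|\,m|v|\right),\qquad b:=\theta(1-\theta)\:.
\end{equation}
\hfill$\blacksquare$
\end{definition}

\noindent A chord is thus a timelike segment in $\cU$ whose straight line meets the
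worldline $\bR p$. The meeting point lies on the segment if $b>0$ and outside it if
$b<0$.

\begin{theorem}\label{MINIMAX}
If $\cU$ is a wedge or a double cone and $p\in V_+$, then $\kappa_\cU(p)$ is the
supremum of the values of the $p$-chords of $\cU$.
\end{theorem}

\begin{proof}
Let $\cC$ be the set of pairs $(\alpha_1,\alpha_2)$ of non-zero future-directed
vectors such that
\begin{equation}\label{CONSTR}
\alpha_1\cdot\alpha_1=\alpha_2\cdot\alpha_2=0\:,\qquad
\alpha_1\cdot\alpha_2=\alpha_1\cdot p=\alpha_2\cdot p\:.
\end{equation}
We denote the common value of the last three products by $\gamma>0$. In
(\ref{WEDGE}) we may rescale $\ell_1$ by $(\ell_2\cdot p)/(\ell_1\cdot\ell_2)$ and
$\ell_2$ by $(\ell_1\cdot p)/(\ell_1\cdot\ell_2)$. So every wedge can be written as
\begin{equation}\label{NORMAL}
W=\{\alpha_1\cdot y>a_1\,,\ \alpha_2\cdot y<a_2\}\quad
\mbox{with $(\alpha_1,\alpha_2)\in\cC$, and then}\quad \kappa_W(p)=2\pi(a_2-a_1)\:.
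\end{equation}

{\em No value exceeds $\kappa_\cU(p)$.} Take a chord of $\cU$ and a wedge
$W\supset\cU$, and put $\xi:=\theta\alpha_1+(1-\theta)\alpha_2-bp$. By (\ref{CONSTR}),
$\xi\cdot\xi=b^2m^2$ and $\xi\cdot\alpha_2=\theta^2\gamma>0$, so that $\xi\in V_+$.
Since $y_1=sp-\theta v$ and $y_2=sp+(1-\theta)v$ for some $s$, the reversed Schwarz
inequality gives
$$
a_2-a_1>\alpha_2\cdot y_2-\alpha_1\cdot y_1=b\,p\cdot v+\xi\cdot v
\geq b\,p\cdot v+|b|\,m|v|\:.
$$

{\em A family of chords.} Take $(\alpha_1,\alpha_2)\in\cC$ and reals $\mu_1,\mu_2$
with $\mu:=\mu_1+\mu_2\neq0$. For $\varrho\neq-1$ with $\mu\varrho>0$ define
\begin{equation}\label{FAMILY}
y_1:=\mu_1p-\mu\alpha_2-\mu\varrho\,\alpha_1\:,\qquad
y_2:=-\mu_2p+\mu\alpha_1+\frac{\mu}{\varrho}\,\alpha_2\:,\qquad
\theta:=\frac{\varrho}{1+\varrho}\:.
\end{equation}
Then $(1-\theta)y_1+\theta y_2=(y_1+\varrho y_2)/(1+\varrho)$ belongs to $\bR p$, and
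$b=\varrho/(1+\varrho)^2$ has the sign of $\mu$. Moreover
$v=\mu[(1+\varrho)\alpha_1+(1+\varrho^{-1})\alpha_2-p]$, and (\ref{CONSTR}) yields
$$
v\cdot v=\mu^2m^2\:,\qquad v\cdot\alpha_2=\mu\varrho\gamma>0\:,\qquad
p\cdot v=\mu\left(\gamma/b-m^2\right).
$$
Hence $v\in V_+$, and the value (\ref{VALUE}) is $2\pi\mu\gamma$ for every admissible
$\varrho$.

{\em Wedges.} Let $\cU=W$ be as in (\ref{NORMAL}). For a small $\epsilon>0$ with
$a_2-a_1\neq2\epsilon$, choose $\mu_1\gamma=a_2-\epsilon$ and
$\mu_2\gamma=-a_1-\epsilon$. Then $\alpha_1\cdot y_1=a_1+\epsilon$ and
$\alpha_2\cdot y_2=a_2-\epsilon$. Since $v\in V_+$, both points lie in $W$. The value
is $\kappa_W(p)-4\pi\epsilon$.

{\em Double cones.} Let $\cU=\cO$. Let $\cO_1$ be a slightly smaller concentric and
coaxial double cone, with tips $o_\pm$. By Proposition \ref{KAPPA}(a),
$\kappa_{\cO_1}(p)$ is a continuous and strictly increasing function of the radius of
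$\cO_1$. We may thus assume that it is non-zero and as close to $\kappa_\cO(p)$ as we
wish. It is $2\pi$ times the minimum of
$$
k(\alpha_1,\alpha_2):=\alpha_2\cdot o_+-\alpha_1\cdot o_-
$$
on $\cC$. Let $(\alpha_1,\alpha_2)$ be a minimum point, and consider the combination
of constraints
$$
G:=\tfrac12\lambda_1\,\alpha_1\cdot\alpha_1+\tfrac12\lambda_2\,\alpha_2\cdot\alpha_2
+\mu_1\,\alpha_1\cdot(\alpha_2-p)+\mu_2\,\alpha_2\cdot(\alpha_1-p)\:.
$$
With $\mu:=\mu_1+\mu_2$, its gradients with respect to $\alpha_1$ and $\alpha_2$ are
the right-hand sides of (\ref{LAGRANGE}) below. If they vanish, their products with
$\alpha_1$ and $\alpha_2$, respectively, give $\mu_2=\mu_1=0$, and then
$\lambda_1=\lambda_2=0$. The constraints are therefore independent, and there are
Lagrange multipliers such that
\begin{equation}\label{LAGRANGE}
-o_-=\lambda_1\alpha_1+\mu\alpha_2-\mu_1p\:,\qquad
o_+=\lambda_2\alpha_2+\mu\alpha_1-\mu_2p\:.
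\end{equation}
Taking products with $\alpha_1$ and $\alpha_2$ we find
$$
\kappa_{\cO_1}(p)=2\pi\mu\gamma\:,\qquad
\lambda_1\gamma=\alpha_2\cdot(o_+-o_-)>0\:,\qquad
\lambda_2\gamma=\alpha_1\cdot(o_+-o_-)>0\:.
$$
In particular $\mu\neq0$.

We now use the second-order condition. There is a vector $e$ orthogonal to
$\alpha_1,\alpha_2,p$, with $e\cdot e=-1$. The variations $(t_1e,t_2e)$ are tangent
to $\cC$. The Hessian of $k-G$ on them is
$\lambda_1t_1^2+\lambda_2t_2^2+2\mu t_1t_2$, and it must be non-negative. Thus
$$
\mu^2\leq\lambda_1\lambda_2\:.
$$
By (\ref{LAGRANGE}), the points (\ref{FAMILY}) are
$$
y_1=o_-+(\lambda_1-\mu\varrho)\alpha_1\:,\qquad
y_2=o_+-(\lambda_2-\mu/\varrho)\alpha_2\:.
$$
For $\varrho={\rm sgn}(\mu)\sqrt{\lambda_1/\lambda_2}$ both brackets are
non-negative. Then $o_-,y_1,y_2,o_+$ are causally ordered, so that
$y_1,y_2\in\overline{\cO_1}\subset\cO$. If this $\varrho$ equals $-1$, we change it
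slightly, and the two points remain in $\cO$. We have found a $p$-chord of $\cO$ with
value $\kappa_{\cO_1}(p)$.
\end{proof}

\begin{remark}
It follows that $\kappa_\cO(p)>0$ if and only if the worldline $\bR p$ meets $\cO$.
Indeed, if it meets $\cO$, it meets the minimizing wedge, and then $a_1<a_2$ in
(\ref{NORMAL}). Conversely, a chord of positive value has $b>0$, because
$p\cdot v\geq m|v|$. \hfill$\blacksquare$
\end{remark}

\section{Creating a particle with local operators}\label{SECCRE}

\subsection{Smearing along a segment}

The next lemma produces measures on an interval whose Fourier transform is prescribed
at positive frequencies and exponentially bounded at negative ones.

\begin{lemma}\label{SEGMENT}
Take $\theta\in\bR\setminus\{0,1\}$, $b:=\theta(1-\theta)$, $\chi\in\cD(\bR)$, and
$\beta\in\bR$ such that $b\omega>\beta$ for all $\omega\in{\rm supp}(\chi)$. There
are complex measures $\nu_R$ on $[-\theta R,(1-\theta)R]$ with the following
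properties.
\begin{itemize}
\item[(a)] On $[0,+\infty)$ the functions $\hat\nu_R$ are uniformly bounded and
converge pointwise to $\chi$.
\item[(b)] $|\hat\nu_R(\omega)|\leq Ce^{-\pi\beta R}$ for all $\omega\leq0$.
\item[(c)] The total variation satisfies $\|\nu_R\|\leq C\max(1,e^{-\pi\beta R})$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g(\sigma):=(2\pi)^{-1}\int\chi(\omega)e^{-i\omega\sigma}d\omega$ is
entire, decays rapidly in horizontal strips, and satisfies $\hat g=\chi$. Its
restriction to the line $\Gamma_R:=\bR-i\pi bR$ is the inverse Fourier transform of
$\chi(\omega)e^{-\pi bR\omega}$. Estimating two derivatives of this function and
using the strict inequality $b\omega>\beta$, we get
\begin{equation}\label{LONE}
\int_{\Gamma_R}|g(\sigma)|\,|d\sigma|\leq Ce^{-\pi\beta R}\:.
\end{equation}
Define
$$
\tau_R(\sigma):=Rb\,\frac{z-1}{\theta z+1-\theta}\:,\qquad z:=e^{\sigma/(Rb)}\:.
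$$
For fixed $\sigma$ we have $\tau_R(\sigma)\to\sigma$. As a function of $z$, $\tau_R$
is a real M\"obius map of determinant $Rb$. It takes the values $-\theta R$ at $z=0$
and $(1-\theta)R$ at $z=\infty$, and its pole has the sign of $-b$. The open strip
between $\bR$ and $\Gamma_R$ corresponds to ${\rm Im}\,z<0$, so that
$b\,{\rm Im}\,\tau_R<0$ there.

If $b\omega\leq0$, the function $e^{i\omega\tau_R}$ is therefore holomorphic and
bounded by $1$ in the strip. It is continuous up to the boundary except at one point.
By Cauchy's theorem and dominated convergence,
\begin{equation}\label{CAUCHY}
\int_\bR g(\sigma)e^{i\omega\tau_R(\sigma)}d\sigma
=\int_{\Gamma_R}g(\sigma)e^{i\omega\tau_R(\sigma)}d\sigma
\qquad\mbox{if $b\omega\leq0$.}
\end{equation}
On both lines $\tau_R$ is real. Hence, for every real $\omega$, the left-hand side is
bounded by $\|g\|_{L^1(\bR)}$ and tends to $\chi(\omega)$, while the right-hand side
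is bounded by (\ref{LONE}).

If $b>0$, then $\tau_R$ maps $\bR$ onto the interval $(-\theta R,(1-\theta)R)$. Let
$\nu_R$ be the image of $g\,d\sigma$ on $\bR$. Then $\hat\nu_R$ is the left-hand side
of (\ref{CAUCHY}), which gives (a) and (c), and (\ref{CAUCHY}) gives (b).

If $b<0$, it is $\Gamma_R$ which is mapped onto that interval. Let $\nu_R$ be the
image of $g\,d\sigma$ on $\Gamma_R$. Then (\ref{LONE}) gives (b) and (c), and
(\ref{CAUCHY}) gives (a).
\end{proof}

\subsection{From chords to operators}

We first remove the vacuum and the lighter particles. For $0<m<m_c$, let $\gL_m$ be
the linear space of local operators $B$ such that both $B\Omega$ and
$B^\dagger\Omega$ lie in $\one(M\geq m)\cH$.

\begin{lemma}\label{DENSE}
The subspace $\gL_m\Omega$ is dense in $\one(M\geq m)\cH$.
\end{lemma}

\begin{proof}
The set $\sigma(M)\cap[0,m)$ is finite. Let $D(p)$ be the product of the factors
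$p\cdot p-m'^2$ over its elements $m'$. If $f\in\cD(\bM)$, then $D\hat f=\hat f_1$
for some $f_1\in\cD(\bM)$. By (\ref{SMEAR}), $B[f_1]\in\gL_m$ for every local $B$. If
$\psi$ is orthogonal to all the vectors $B[f_1]\Omega$, then (A3) implies
$(D\overline{\hat f})(P)\psi=0$ for all $f$. Since $D(p)\neq0$ for $|p|\geq m$, we
conclude that $\one(M\geq m)\psi=0$.
\end{proof}

\begin{proposition}\label{CREATE}
Let $\cU$ be a wedge or a double cone, and let $c\in\bR$. The following facts hold.
\begin{itemize}
\item[(a)] If $\psi\in\one(\kappa_\cU(P)>c)\cH^{(1)}$, there are $A_R\in\gA(R\cU)$
such that
$$
A_R\Omega\to\psi\:,\qquad e^{cR/2}\|A_R^\dagger\Omega\|\to0\:.
$$
If $c<0$, they can be chosen so that $e^{cR/2}\|A_R\|\to0$.
\item[(b)] If $\psi\in\one(\kappa_\cU(P)<c)\cH^{(1)}$, there are $A'_R\in\gA(R\cU)'$
such that
$$
A'_R\Omega\to\psi\:,\qquad e^{-cR/2}\|A_R'^\dagger\Omega\|\to0\:.
$$
If $c>0$, they can be chosen so that $e^{-cR/2}\|A'_R\|\to0$.
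\end{itemize}
\end{proposition}

\begin{proof}
(a) The expression
$\inf_{A\in\gA(R\cU)}(\|\psi-A\Omega\|+e^{cR/2}\|A^\dagger\Omega\|)$ is a seminorm in
$\psi$, bounded by $\|\psi\|$. The same holds with $\|A\|$ in place of
$\|A^\dagger\Omega\|$. Hence the vectors with the stated property form a closed
subspace. By a countable covering argument, it is enough to prove the following. If
$m\in\sigma(M)\cap(0,m_c)$, $|p_0|=m$, and $\kappa_\cU(p_0)>c$, then the property
holds on a total subset of $\one(P\in\cN)\cH$ for some neighborhood $\cN$ of $p_0$.

Theorem \ref{MINIMAX} provides a $p_0$-chord $(y_1,y_2,\theta)$ of $\cU$ whose value
exceeds $c$. Let $sp_0$ be the meeting point and put $\zeta:={\rm sgn}(b)\,m|v|$. The
value is $2\pi b\omega_0$, where $\omega_0:=v\cdot p_0+\zeta$. Fix $\beta$ with
$c<2\pi\beta<2\pi b\omega_0$. Fix $\chi\in\cD(\bR)$, equal to $1$ near $\omega_0$,
with $b\omega>\beta$ on its support. Let $\nu_R$ be given by Lemma \ref{SEGMENT}. We
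take $\cN:=\{|p-p_0|_e<\delta\}$, with $\delta$ so small that
\begin{itemize}
\item[(i)] $|p|=m$ on $\cN\cap\sigma(P)$;
\item[(ii)] $\chi(v\cdot p+\zeta)=1$ on $\cN$;
\item[(iii)] the $(|s|+2)\delta$-neighborhood of the segment $[y_1,y_2]$ lies in
$\cU$.
\end{itemize}
The vectors $\psi=\chi_0(P)B\Omega$, with $\chi_0\in\cD(\cN)$ and $B\in\gL_m$, are
total in $\one(P\in\cN)\cH$ by Lemma \ref{DENSE}. We fix one of them.

We shall create the particle near $Rsp_0$ instead of the origin, and we must
compensate for the spreading of its wave packet. Put
$$
h_R(p):=\chi_0(p)\exp\left(iRs\left[\tfrac12(p-p_0)\cdot(p-p_0)-m^2\right]\right).
$$
By (i),
\begin{equation}\label{ONSHELL}
e^{iRs\,p_0\cdot p}\,h_R(p)=\chi_0(p)\qquad\mbox{for $p\in\sigma(P)$.}
\end{equation}
The inverse Fourier transform $(2\pi)^{-4}\int h_R(p)e^{-ip\cdot x}d^4p$ is bounded
uniformly in $R$ and $x$. For $|x|_e\geq(|s|+1)\delta R$, the gradient of the phase
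has norm at least $|x|_e/(|s|+1)$ on $\cN$, and its derivatives are $O(|x|_e)$.
Integration by parts shows that the transform is $O(|x|_e^{-5})$ there, uniformly in
$R$. Let $k_R$ be its restriction to the ball $|x|_e<(|s|+1)\delta R$. Then
\begin{equation}\label{KR}
\|k_R\|_{L^1}\leq CR^4\:,\qquad \sup_{p\in\bR^4}|\hat k_R(p)-h_R(p)|\to0\:.
\end{equation}
We define
$$
A_R:=\int\!\!\int e^{i\zeta\tau}B(Rsp_0+\tau v+x)\,k_R(x)\,d^4x\,d\nu_R(\tau)\:.
$$
The point $Rsp_0+\tau v$ runs over the segment $[Ry_1,Ry_2]$. By (iii),
$A_R\in\gA(R\cU)$ for large $R$. According to (\ref{SMEAR}),
$$
A_R\Omega=F_R(P)B\Omega\:,\quad
A_R^\dagger\Omega=\overline{F_R}(-P)B^\dagger\Omega\:,\quad
F_R(p):=e^{iRs\,p_0\cdot p}\,\hat k_R(p)\,\hat\nu_R(v\cdot p+\zeta)\:.
$$
On the spectral supports of $B\Omega$ and $B^\dagger\Omega$ we have
$v\cdot p\geq m|v|=|\zeta|$. Therefore
$$
v\cdot p+\zeta\geq0\qquad\mbox{and}\qquad -v\cdot p+\zeta\leq0\:.
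$$
The first inequality, Lemma \ref{SEGMENT}(a), (\ref{ONSHELL}), (\ref{KR}), and (ii)
give $A_R\Omega\to\chi_0(P)B\Omega$. The second inequality and Lemma
\ref{SEGMENT}(b) give $\|A_R^\dagger\Omega\|\leq Ce^{-\pi\beta R}$. Finally
$\|A_R\|\leq CR^4\max(1,e^{-\pi\beta R})$. Since $2\pi\beta>c$, (a) is proved.

(b) By (\ref{EASY}), the set $\{\kappa_\cU<c\}$ is the union of countably many open
sets $\{\kappa_{W'}>-c\}$ with $W\supset\cU$. If $\cU$ is a wedge, we simply take
$W=\cU$. Locality gives $\gA(RW')\subset\gA(R\cU)'$. Apply (a) to $W'$ and $-c$, and
use again the fact that the vectors with the required property form a closed
subspace.
\end{proof}

\section{The modular Hamiltonian of a large double cone}\label{SECMOD}

\subsection{One-particle states}

We can now prove the main result.

\begin{theorem}\label{MAIN}
Assume (A1)--(A3) and let $\cO\subset\bM$ be any double cone. For every
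$\psi\in\cH^{(1)}$ and every bounded continuous function $F:\bR\to\bC$,
$$
F\left(\frac{K(R\cO)}{R}\right)\psi\ \to\ F(\kappa_\cO(P))\,\psi
\qquad\mbox{in norm, as $R\to+\infty$.}
$$
In particular, for $\cO=\{|t|+|\vec x|<1\}$ the limit operator is $\pi(H+M)$.
\end{theorem}

\begin{proof}
Write $K_R:=K(R\cO)$. Let $c$ be a real number which is not an eigenvalue of
$\kappa_\cO(P)$ on the cyclic subspace generated by $\psi$. This excludes at most
countably many values. Decompose $\psi=\psi_<+\psi_>$ according to
$\kappa_\cO(P)<c$ and $\kappa_\cO(P)>c$. Take $A_R$ for $\psi_>$ and $A'_R$ for
$\psi_<$ as in Proposition \ref{CREATE}. By spectral calculus and (\ref{TOMITA}),
\begin{align*}
\|\one(K_R\leq cR)A_R\Omega\|&\leq e^{cR/2}\|e^{-K_R/2}A_R\Omega\|
=e^{cR/2}\|A_R^\dagger\Omega\|\to0\:,\\
\|\one(K_R>cR)A'_R\Omega\|&\leq e^{-cR/2}\|e^{K_R/2}A'_R\Omega\|
=e^{-cR/2}\|A_R'^\dagger\Omega\|\to0\:.
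\end{align*}
Hence $\one(K_R/R\leq c)\psi\to\one(\kappa_\cO(P)\leq c)\psi$ for a dense set of
numbers $c$. In particular, for large $R$ the spectral measures of $K_R/R$ in $\psi$
have uniformly small mass outside a large interval. Approximating $F$ by step
functions on that interval concludes the proof.
\end{proof}

\begin{remark}
The same proof works in every spacetime dimension greater than four. It also covers
dimension three, where interacting massive models have been constructed. To see this,
embed $\bR^{1+2}$ in $\bM$. The proof of Proposition \ref{KAPPA}(b), together with
continuity, shows that the minimum of (\ref{RATIO}) is attained with
$\ell_1,\ell_2\in\bR^{1+2}$. The chords (\ref{FAMILY}) then lie in $\bR^{1+2}$ as
well. \hfill$\blacksquare$
\end{remark}

\subsection{Bounds on the whole Hilbert space}

Above the threshold $m_c$ we obtain two-sided bounds. For the unit double cone
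centered at the origin, they place $K(R\cO)/R$ asymptotically between
$\pi(H+\min(M,m_c))$ and $\pi(H+M)$.

We need Borchers' theorem \cite{B}. Let ${\mathfrak M}$ be a von Neumann algebra with
cyclic and separating vector $\Omega$ and modular Hamiltonian $K$. Let $T(s)$ be a
unitary group with positive generator which fixes $\Omega$. If
$T(s){\mathfrak M}T(-s)\subset{\mathfrak M}$ for $\pm s\geq0$, then
$e^{itK}T(s)e^{-itK}=T(e^{\pm2\pi t}s)$.

\begin{proposition}\label{ALL}
Let $\cO$ be a double cone, $c\in\bR$, and $\psi\perp\Omega$.
\begin{itemize}
\item[(a)] If $\psi\in\one(\kappa_\cO(P)<c)\cH$, then
$\one(K(R\cO)\geq cR)\psi\to0$.
\item[(b)] If $\cO=\{|t|+|\vec x|<1\}$ and $\psi\in\one(\pi(H+\min(M,m_c))>c)\cH$,
then $\one(K(R\cO)\leq cR)\psi\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By the covering argument used before, we may assume that
$\psi\in\one(\kappa_W(P)<c)\cH$ for a single wedge $W\supset\cO$. Write $W=W_0+w$,
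where $W_0=\{\ell_1\cdot y>0,\ \ell_2\cdot y<0\}$ and
$w=(a_2\ell_1+a_1\ell_2)/(\ell_1\cdot\ell_2)$. The wedge $W_0$ is mapped into itself
by the translations along $\ell_2$ and $-\ell_1$. Borchers' theorem gives
$$
e^{itK(RW)/R}=U\!\left(R\,\frac{(1-e^{-2\pi t/R})a_2\ell_1+(1-e^{2\pi t/R})a_1\ell_2}
{\ell_1\cdot\ell_2}\right)e^{itK(W_0)/R}\ \to\ e^{it\kappa_W(P)}
$$
strongly. The Tomita operator of $\gA(RW)$ extends that of $\gA(R\cO)$, so that
$e^{-K(R\cO)}\geq e^{-K(RW)}$ as quadratic forms. Consequently
$$
\tfrac12\,\one(K(R\cO)\geq cR)\leq\left(I+e^{cR-K(R\cO)}\right)^{-1}
\leq\left(I+e^{cR-K(RW)}\right)^{-1}.
$$
The expectation value of the last operator in $\psi$ tends to $0$, because the
distribution of $K(RW)/R$ converges weakly to a measure concentrated on
$(-\infty,c)$.

(b) By Theorem \ref{MAIN} we may assume that $M\geq m_c$ on $\psi$. Take $m<m_c$,
$B\in\gL_m$, and $v=\lambda e_0$ with $0<\lambda<2$. Apply Lemma \ref{SEGMENT} with
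$\theta=1/2$ and any $\chi\in\cD((2c,+\infty))$. The operators
$A_R:=\int e^{i\lambda m\tau}B(\tau v)d\nu_R(\tau)$ belong to $\gA(R\cO)$ for large
$R$. As before, they satisfy $A_R\Omega\to\chi(\lambda(H+m))B\Omega$ and
$e^{cR/2}\|A_R^\dagger\Omega\|\to0$. By Lemma \ref{DENSE} and the first estimate in
the proof of Theorem \ref{MAIN}, the claim holds on the spectral subspace where
$M\geq m$ and $\frac{\pi}{2}\lambda(H+m)>c$, provided $\chi$ is allowed to range over
$\cD((2c/\pi,+\infty))$. This range is admissible, since Lemma \ref{SEGMENT} only
requires a $\beta$ with $c<2\pi\beta<\pi\omega/2$ on ${\rm supp}(\chi)$. (We may
assume $c>0$ throughout, because $H+m>0$.) It remains to let $\lambda\to2$ and
$m\to m_c$.
\end{proof}

\begin{remark}
Theorem \ref{MAIN} cannot be extended as it stands to the continuous mass spectrum.
For the free field the modular group is the second quantization of its one-particle
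restriction. For the centered unit double cone the limit is thus $\pi(H+mN)$ on the
whole Fock space, $N$ being the number operator. On two-particle states this is the
lower bound in Proposition \ref{ALL}(b), and it is strictly smaller than $\pi(H+M)$.
\hfill$\blacksquare$
\end{remark}

\section{Dark counts and the cost of the Reeh--Schlieder theorem}\label{SECRAT}

Let $\cO$ be a double cone, $\psi$ a unit vector, and $c>0$. The best {\bf
efficiency} of a local detector with dark-count probability at most $e^{-cR}$ is
$$
{\rm eff}_R(\psi,c):=\sup\left\{\langle\psi|Q\psi\rangle\:\left|\:
\mbox{$Q\in\gA(R\cO)$ is an effect},\ \langle\Omega|Q\Omega\rangle\leq e^{-cR}
\right.\right\}.
$$
Next, if $A\in\gA(R\cO)$ and $A\Omega$ is close to $\psi$, then $A/\|A\|$ is the
Kraus operator of a local selective operation. This operation prepares approximately
$\psi$ from the vacuum, with probability close to $\|A\|^{-2}$. We therefore define
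the least {\bf preparation error}
$$
{\rm err}_R(\psi,c):=\inf\left\{\|\psi-A\Omega\|\:\left|\:A\in\gA(R\cO),\
\|A\|^2\leq e^{cR}\right.\right\}.
$$

\begin{theorem}\label{RATES}
Assume (A1)--(A3) and let $\psi\in\cH^{(1)}$ be a unit vector. Let $c>0$ be such that
$\one(\kappa_\cO(P)=\pm c)\psi=0$. Then, as $R\to+\infty$,
\begin{itemize}
\item[(a)] ${\rm eff}_R(\psi,c)\to\|\one(\kappa_\cO(P)>c)\psi\|^2$;
\item[(b)] ${\rm err}_R(\psi,c)\to\|\one(\kappa_\cO(P)<-c)\psi\|$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Decompose $\psi=\psi_<+\psi_>$ at the level $c$, and take $A'_R$ and $A_R$ as in
the proof of Theorem \ref{MAIN}, with $e^{-cR/2}\|A'_R\|\to0$. Let $Q_R$ be any
admissible effects. They commute with $A'_R$ and satisfy
$\|Q_R\Omega\|\leq e^{-cR/2}$. Hence
\begin{equation}\label{BLIND}
\|Q_R\psi_<\|\leq\|\psi_<-A'_R\Omega\|+\|A'_R\|\,e^{-cR/2}\to0\:,
\end{equation}
and $\limsup{\rm eff}_R(\psi,c)\leq\|\psi_>\|^2$.

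For the opposite inequality choose numbers $\epsilon_R>0$ with $\epsilon_R\to0$ and
$\epsilon_R\geq e^{cR/2}\|A_R^\dagger\Omega\|$. The projectors
$Q_R:=\one(A_RA_R^\dagger>\epsilon_R^2)$ belong to $\gA(R\cO)$ and satisfy
$$
\langle\Omega|Q_R\Omega\rangle\leq\epsilon_R^{-2}\|A_R^\dagger\Omega\|^2\leq e^{-cR}\:,
\qquad \|(I-Q_R)A_R\|\leq\epsilon_R\:.
$$
Since $A_R\Omega\to\psi_>$, we get $Q_R\psi_>\to\psi_>$. Together with (\ref{BLIND})
this proves (a).

(b) Now decompose $\psi=\psi_<+\psi_>$ at the level $-c$. Proposition
\ref{CREATE}(a) gives operators, admissible for large $R$, with
$A_R\Omega\to\psi_>$. Hence $\limsup{\rm err}_R(\psi,c)\leq\|\psi_<\|$.

Conversely, let $A_R$ be any admissible operators. We may assume
$\|A_R\Omega\|\leq2$, since otherwise $A_R=0$ does better. Proposition
\ref{CREATE}(b) gives $A'_R\in\gA(R\cO)'$ with $A'_R\Omega\to\psi_<$ and
$e^{cR/2}\|A_R'^\dagger\Omega\|\to0$. Therefore
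$$
|\langle A'_R\Omega|A_R\Omega\rangle|
=|\langle A_R^\dagger\Omega|A_R'^\dagger\Omega\rangle|
\leq e^{cR/2}\|A_R'^\dagger\Omega\|\to0\:.
$$
It follows that $\langle\psi_<|\psi-A_R\Omega\rangle\to\|\psi_<\|^2$, and thus
$\liminf\|\psi-A_R\Omega\|\geq\|\psi_<\|$.
\end{proof}

\begin{remark}
Consider a laboratory of radius $R$ and a wave packet of small momentum at distance
$D$ from its center, with $D/R$ fixed. By (\ref{REST}), in the limit of zero momentum
the exponents are as follows. For $D<R$ the particle can be detected with dark-count
probability $e^{-2\pi m(R-D)}$. For $R<D\leq2R$ it can be created with probability
$e^{-2\pi m(D-R)}$, and for $D\geq2R$ with probability $e^{-\pi mD^2/2R}$. None of
these exponents can be improved. Up to $D=2R$, the laboratory performs as well as the
whole tangent wedge. \hfill$\blacksquare$
\end{remark}

\section{Local POVMs which measure the position of a particle}\label{SECPOVM}

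\subsection{Transferring one-particle observables to a laboratory}

The detectors of Theorem \ref{RATES} are adapted to one wave packet. We now construct
a single apparatus which works in a macroscopic region, uniformly in the state. We fix
a mass $m\in\sigma(M)\cap(0,m_c)$ and add the following assumption.
\begin{itemize}
\item[(A4)] $U$ extends to a strongly continuous unitary representation of the proper
orthochronous Poincar\'e group under which the net is covariant, and $\cH_m$ is a
finite sum of irreducible subspaces.
\end{itemize}
We use Wigner's realization $\cH_m=L^2(\bR^3,d^3p)\otimes\bC^n$, with standard basis
$e_1,\ldots,e_n$ of $\bC^n$. The Newton--Wigner position operator $\vec X$ is the
Fourier conjugate of $\vec p$.

Let $\Delta_0\subset\bR^3$ be bounded, open and convex. Let $S\subset\Delta_0$ be a
non-empty open set, the {\bf sensitive region}, with
$d:={\rm dist}(S,\partial\Delta_0)>0$. Let $\phi\in\cD(\bR^3)$, with
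$0\leq\phi\leq1$, describe the momentum acceptance of the apparatus. On $\cH_m$ we
define the contractions
$$
Y_R:=\one(\vec X\in RS)\,\phi(\vec P)\:.
$$
Thus $Y_R\psi$ is close to $\psi$ when the particle lies in the sensitive region and
its momentum lies where $\phi=1$.

\begin{theorem}\label{LOCAL}
Assume (A1)--(A4). The following facts hold.
\begin{itemize}
\item[(a)] For all $\epsilon,N>0$ there are normal completely positive maps
$$
\Phi_R:\gB(\cH_m)\to\gA(L(R\Delta_0))\qquad\mbox{with $\Phi_R(I)\leq I$}
$$
such that, for all $T\in\gB(\cH_m)$ and $\psi\in\cH_m$,
\begin{align}
\|\Phi_R(T)\psi-Y_R^\dagger TY_R\psi\|&\leq CR^{-N}\|T\|\,\|\psi\|\:,\label{ACC}\\
\langle\Omega|\Phi_R(I)\Omega\rangle&\leq Ce^{-(2\pi md-\epsilon)R}\:.\label{DARK}
\end{align}
\item[(b)] The constant $2\pi md$ is optimal. Suppose that $\phi(0)\neq0$ and that
the effects $Q_R\in\gA(L(R\Delta_0))$ satisfy
$\langle\psi|Q_R\psi\rangle-\|Y_R\psi\|^2\to0$ uniformly on the unit vectors of
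$\cH_m$. Then
$$
\liminf_{R\to+\infty}\frac1R\ln\langle\Omega|Q_R\Omega\rangle\geq-2\pi md\:.
$$
\end{itemize}
\end{theorem}

\noindent The proof of (a) relies on the following lemma, which combines
Haag--Ruelle creation operators with Lemma \ref{SEGMENT}.

\begin{lemma}\label{HR}
There are bounded operators $Z_1,\ldots,Z_n$ on $\cH$ such that
\begin{equation}\label{ZED}
Z_j\Omega=\phi\,e_j\in\cH_m\:,\qquad
Z_j^\dagger\psi=\langle\phi\,e_j|\psi\rangle\,\Omega\quad\mbox{for all $\psi\in\cH_m$,}
\end{equation}
and with the following property. For all $\epsilon,N'>0$ and large $R$ there are
$Z_{j,R}\in\gA(\{|t|+|\vec x|<dR\})$ satisfying
$$
\|Z_{j,R}-Z_j\|\leq CR^{-N'}\:,\qquad
\|Z_{j,R}^\dagger\Omega\|^2\leq Ce^{-(2\pi md-\epsilon/2)R}\:.
$$
\end{lemma}

\begin{proof}
See Appendix \ref{APP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCAL}]
(a) It suffices to consider large $R$. Using the position representation of $\cH_m$,
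define $V:\cH\to\cH_m\otimes\cH$ by
$$
(V\Psi)_j(\vec x):=(2\pi)^{-3/2}\,Z_j(0,\vec x)^\dagger\Psi\quad
\mbox{if $\vec x\in RS$,}\qquad (V\Psi)_j(\vec x):=0\quad\mbox{otherwise.}
$$
Define $V_1$ in the same way, with $Z_{j,R}$ in place of $Z_j$. Then
\begin{equation}\label{VV}
\|V\|+\|V_1\|\leq CR^{3/2}\:,\qquad\|V-V_1\|\leq CR^{3/2-N'}\:.
\end{equation}
By (\ref{ZED}), for $\psi\in\cH_m$,
\begin{equation}\label{EXACT}
V\psi=Y_R\psi\otimes\Omega\:,\qquad V^\dagger(\psi\otimes\Omega)=Y_R^\dagger\psi\:.
\end{equation}
We normalize these operators by means of $G(s):=\max(1,s)^{-1/2}$. The operators
$J:=VG(V^\dagger V)$ and $J_1:=V_1G(V_1^\dagger V_1)$ are contractions. We set
$$
\Phi_R(T):=J_1^\dagger(T\otimes I)J_1\:.
$$
This map is normal and completely positive, and $\Phi_R(I)\leq I$.

For $\vec x\in RS$, the operator $Z_{j,R}(0,\vec x)$ belongs to $\gA(L(R\Delta_0))$.
If $A'$ is in the commutant of this algebra, then $V_1A'=(I\otimes A')V_1$, and the
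same holds for $A'^\dagger$. Hence $A'$ commutes with $\Phi_R(T)$. This proves that
$\Phi_R(T)\in\gA(L(R\Delta_0))$.

Since $\Phi_R(I)\leq V_1^\dagger V_1$, we have
$\langle\Omega|\Phi_R(I)\Omega\rangle\leq CR^3\sum_j\|Z_{j,R}^\dagger\Omega\|^2$.
This gives (\ref{DARK}).

By (\ref{EXACT}), $\cH_m$ reduces $V^\dagger V$, which equals
$Y_R^\dagger Y_R\leq I$ there. Thus $G(V^\dagger V)$ is the identity on $\cH_m$, and
$$
J^\dagger(T\otimes I)J\psi=Y_R^\dagger TY_R\psi\qquad\mbox{for $\psi\in\cH_m$.}
$$
To obtain (\ref{ACC}) it remains to estimate $\|J-J_1\|$. We have
$2\max(1,s)=1+s+|s-1|$. For bounded selfadjoint operators,
$\|\,|A|-|B|\,\|\leq\|A^2-B^2\|^{1/2}$. The map $A\mapsto A^{-1/2}$ is Lipschitz in
norm on the operators $A\geq I$. Therefore, for positive bounded $A$ and $B$,
$$
\|G(A)-G(B)\|\leq C(1+\|A\|+\|B\|)^{1/2}\|A-B\|^{1/2}\:.
$$
With (\ref{VV}) this yields $\|J-J_1\|\leq CR^{(9-N')/2}$. We choose $N'=2N+9$.

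(b) Suppose that $\langle\Omega|Q_R\Omega\rangle\leq e^{-cR}$ along a sequence
$R\to+\infty$, for some $c>2\pi md$. Choose $\vec a\in S$ whose distance $d_a$ from
$\partial\Delta_0$ satisfies $2\pi md_a<c$, and put $a:=(0,\vec a)$. By convexity,
$\Delta_0$ has a supporting plane at distance $d_a$ from $\vec a$. Hence
$L(\Delta_0)-a$ lies in a wedge $W$ with $\kappa_W(p)=2\pi d_ap^0$, see (\ref{EASY}).

Take a unit vector $\psi\in\one(2\pi d_aH<c)\cH_m$ with $\phi(\vec P)\psi\neq0$. The
effects $U(Ra)^\dagger Q_RU(Ra)$ belong to $\gA(RW)$. By Proposition \ref{CREATE}(b)
and the estimate (\ref{BLIND}), $Q_RU(Ra)\psi\to0$ along the sequence. On the other
hand, $S-\vec a$ is a neighborhood of the origin, so that
$$
\|Y_RU(Ra)\psi\|=\|\one(\vec X\in R(S-\vec a))\phi(\vec P)\psi\|
\to\|\phi(\vec P)\psi\|>0\:.
$$
This contradicts the hypothesis on $Q_R$.
\end{proof}

\subsection{Commuting localization POVMs}

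\begin{corollary}\label{POVM}
Let $\mathsf A$ be any POVM on the Borel sets of $\bR^3$ acting on $\cH_m$, and put
$\mathsf B_R(\Delta):=\Phi_R(\mathsf A(\Delta))$. The following facts hold.
\begin{itemize}
\item[(a)] Together with the effect $I-\Phi_R(I)$ of no detection, $\mathsf B_R$ is a
normalized POVM with values in $\gA(L(R\Delta_0))$. Its effects commute with all the
observables of causally separated laboratories.
\item[(b)] For every unit vector $\psi\in\cH_m$ and every Borel set $\Delta$,
$$
|\langle\psi|\mathsf B_R(\Delta)\psi\rangle-\langle\psi|\mathsf A(\Delta)\psi\rangle|
\leq2\|\psi-Y_R\psi\|+CR^{-N}\:.
$$
\item[(c)] The probability of any detection in the vacuum is at most
$Ce^{-(2\pi md-\epsilon)R}$.
\end{itemize}
The constants do not depend on $\mathsf A$, $\Delta$, or $\psi$.
\end{corollary}

\begin{proof}
The $\sigma$-additivity of $\mathsf B_R$ follows from the normality of $\Phi_R$, and
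commutativity follows from (A1). Items (b) and (c) follow from (\ref{ACC}),
$\|Y_R\|\leq1$, and (\ref{DARK}).
\end{proof}

\begin{remark}
For a scalar particle one may take for $\mathsf A$ the restriction to $t=0$ of one of
Castrigiano's causal localizations \cite{C}, or of the one-particle observable
$A^u_f$ of \cite{M2}. For a particle in the sensitive region, the statistics of
$\mathsf B_R$, conditioned on detection or not, are then close to those of
$\mathsf A$ itself. No intertwining unitary is needed. \hfill$\blacksquare$
\end{remark}

\section{Conclusions and outlook}\label{CONC}

On one-particle states, the modular Hamiltonian of a large double cone is fixed to
leading order by locality and the mass spectrum, whatever the interaction. The
limiting function $\kappa_\cO$ governs both the detection of a particle inside a
laboratory and its creation outside. Position measurements with commuting local
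effects exist in every theory satisfying (A1)--(A4). Their unavoidable dark counts
decrease by a factor $e^{-2\pi}$ for each reduced Compton wavelength between the
sensitive region and the walls.

Our results are asymptotic. They determine exponential rates but not prefactors, and
they concern particles which are created from the vacuum by operators of the net. Two
further problems remain open. The first is the limit of $K(R\cO)/R$ on scattering
states. Proposition \ref{ALL} only confines it to an interval, and it would be
interesting to know whether it depends on the presence of particle production. The
second is the analogue of Theorem \ref{MAIN} for convex laboratories other than
double cones. Inscribed double cones and circumscribed wedges still give bounds. They
agree for a particle at rest inside the laboratory, but we do not know the limit for
a general momentum.

\appendix
\section{Appendix: Proofs of technical propositions}\label{APP}

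\noindent{\bf Proof of Proposition \ref{KAPPA}(b)}. Suppose first that $\vec x$ and
$\vec p$ are linearly independent, so that $o_-,o_+,p$ are too. The equations
(\ref{LAGRANGE}), whose derivation used only part (a), hold at a minimum point. They
show that $o_-,o_+,p$ and $\alpha_1,\alpha_2,p$ span the same space. In (\ref{RATIO})
we may therefore restrict $\vec n_1,\vec n_2$ to the plane of $\vec x$ and $\vec p$.

In this plane we use coordinates such that $\vec p=(|\vec p|,0)$ and
$\vec x=(x_\parallel,x_\perp)$. Write
$\vec n_{1,2}=\cos\vartheta\,\vec e\pm\sin\vartheta\,\vec f$, where
$0<\vartheta<\pi$ and $(\vec e,\vec f)$ is a positively oriented orthonormal basis.
The expression (\ref{RATIO}) is
$$
\frac{(E-\vec p\cdot\vec n_1)(1+\vec x\cdot\vec n_2)
+(E-\vec p\cdot\vec n_2)(1-\vec x\cdot\vec n_1)}{2\sin^2\vartheta}\:.
$$
Put $(z_0,z_1):=\vec f/\sin\vartheta$ and $z_2:=\cot\vartheta$. The point $z$ ranges
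over the hyperboloid $z_0^2+z_1^2-z_2^2=1$. Expanding the products, we find that
twice the above expression equals
$$
\Lambda(z):=E(1+z_0^2+z_1^2+z_2^2)-2|\vec p|z_1z_2-2Ex_\parallel z_0
-2x_\perp(Ez_1-|\vec p|z_2)\:.
$$
Thus $\kappa_\cO(p)$ is $\pi$ times the minimum of $\Lambda$ on the hyperboloid.

For $|q|<m$ let $\Lambda_q(z):=\Lambda(z)+q(1-z_0^2-z_1^2+z_2^2)$. The quadratic part
of $\Lambda_q$ is positive definite, because $E\pm q>0$ and
$(E-q)(E+q)-|\vec p|^2=m^2-q^2>0$. The minimum of $\Lambda_q$ on $\bR^3$ is attained
at the point $z(q)$ with
$$
z_0=\frac{Ex_\parallel}{E-q}\:,\qquad z_1=\frac{x_\perp(m^2+Eq)}{m^2-q^2}\:,\qquad
z_2=\frac{x_\perp|\vec p|\,q}{m^2-q^2}\:,
$$
and it equals
$$
\varphi(q):=E+q-\frac{E^2x_\parallel^2}{E-q}-\frac{m^2x_\perp^2(E+q)}{m^2-q^2}\:.
$$
On the hyperboloid $\Lambda=\Lambda_q\geq\varphi(q)$ for all $q$. Since
$x_\perp\neq0$ and $E>m$, $\varphi$ tends to $-\infty$ at $q=\pm m$, and it has a
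maximum point $q_*$. The derivative $\varphi'(q)$ equals $1-z_0^2-z_1^2+z_2^2$
evaluated at $z(q)$. Hence $z(q_*)$ lies on the hyperboloid, and
$\Lambda(z(q_*))=\varphi(q_*)$. This proves (\ref{FORMULA}).

For $\vec p\neq0$ and $x_\perp=0$, let $x_\perp\to0$. The left-hand side of
(\ref{FORMULA}) converges by (a), and the right-hand side converges by monotonicity
in $x_\perp^2$. For $\vec p=0$, the left-hand side is $2\pi m$ times the minimum of
$u^2-|\vec x|u$ over $u=1/\sin\vartheta\geq1$. The right-hand side is $\pi$ times the
supremum of $m+q-m^2|\vec x|^2/(m-q)$. Both are given by (\ref{REST}).
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Lemma \ref{HR}}. We first construct $Z_j$ as in Haag--Ruelle
theory \cite{A}. Smear the elements of $\gL_m$ with smooth compactly supported
functions on the Poincar\'e group. The resulting operators $B$ still belong to
$\gL_m$. The components of the vectors $B\Omega$ in $\cH_m$ are smooth vectors of the
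representation. They are therefore smooth functions of $\vec p$, since the Lorentz
group acts transitively on the mass shell. They form a Lorentz-invariant family,
which is total by Lemma \ref{DENSE}. The dimension of the span of their values at
$\vec p$ is constant by invariance, and it equals $n$ by totality.

Let $\eta>0$ be smaller than the lowest non-zero mass and than the distance between
$m$ and the rest of $\sigma(M)$. By a partition of unity, there are finitely many
$B_k\in\gL_m$ and Schwartz functions $f_{jk}$ such that $\hat f_{jk}$ has compact
support in $\{p\in V_+\:|\:m-\eta<|p|<m+\eta\}$ and
$$
Z_j:=\sum_kB_k[f_{jk}]\qquad\mbox{satisfies}\qquad Z_j\Omega=\phi\,e_j\:.
$$
If $\psi\in\cH_m$, the spectral support of $Z_j^\dagger\psi$ consists of points
$r=p'-p\in\sigma(P)$ with $|p'|=m$ and $p\in{\rm supp}(\hat f_{jk})$ for some $k$.
The reversed triangle inequality gives $|r|\leq m-|p|<\eta$, so that $r=0$. Hence
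$Z_j^\dagger\psi$ is a multiple of $\Omega$, and (\ref{ZED}) follows. The number
$\eta$, and with it the $Z_j$, will be fixed below in terms of $\epsilon$. This
dependence is understood in the statement, and it is harmless in Theorem \ref{LOCAL},
where $\epsilon$ is given from the start.

Choose $\chi\in\cD((2m-2\eta,+\infty))$ with $\chi(p^0+m)=1$ on the supports of the
$\hat f_{jk}$, and let $\hat g=\chi$. Then
$$
Z_j=\int e^{im\tau}Z_j(\tau e_0)\,g(\tau)\,d\tau\:.
$$
Put $\rho:=(d-\eta)R$, assuming $\eta<d$. We claim that there are measures $\nu$ on
$[-\rho,\rho]$ such that
\begin{equation}\label{NU}
\|\nu-g\,d\tau\|\leq C\rho^{-N'}\:,\qquad
|\hat\nu(\omega)|\leq Ce^{-\pi(m-\eta)\rho}\quad\mbox{for $\omega\leq0$.}
\end{equation}
We may take $N'$ to be an integer. For $\theta=1/2$, and with $2\rho$ in place of
$R$, the map used in Lemma \ref{SEGMENT} is $\tau(\sigma)=\rho\tanh(\sigma/\rho)$.
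Let $g_\rho$ be the Taylor polynomial of degree $N'-1$, in the variable $1/\rho$, of
$g(\tau(\sigma))\tau'(\sigma)$. We define $\nu$ as the image of $g_\rho\,d\sigma$
under $\tau$.

The coefficients of $g_\rho$ are linear combinations of functions
$\sigma^kg^{(l)}(\sigma)$, whose Fourier transforms are supported in
${\rm supp}(\chi)$. Lemma \ref{SEGMENT}(b), applied to each of them with
$\beta=(m-\eta)/2$, gives the second bound in (\ref{NU}). For $|\sigma|\leq\rho$ we
have $|\tau(\sigma)|\geq|\sigma|/2$, and the same holds for all larger values of
$\rho$. The Taylor remainder is thus bounded there by $\rho^{-N'}$ times a fixed
rapidly decreasing function. On $|\sigma|>\rho$, the integrals of $|g_\rho|$ and of
$|g(\tau)|\tau'$ decay faster than any power of $\rho$, and so does the integral of
$|g|$ outside $[-\rho,\rho]$. This proves the first bound in (\ref{NU}).

Let $\tilde Z_j$ be defined like $Z_j$, with the functions $f_{jk}$ restricted to the
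ball $|y|_e\leq\sqrt R$. Then $\|\tilde Z_j-Z_j\|$ decays faster than any power of
$R$, and $H\geq m$ on $\tilde Z_j^\dagger\Omega$ because $B_k\in\gL_m$. We set
$$
Z_{j,R}:=\int e^{im\tau}\tilde Z_j(\tau e_0)\,d\nu(\tau)\:.
$$
For large $R$ this operator is localized in $\{|t|+|\vec x|<dR\}$. The first bound in
(\ref{NU}) gives $\|Z_{j,R}-Z_j\|\leq CR^{-N'}$. By (\ref{SMEAR}) and the second
bound,
$$
\|Z_{j,R}^\dagger\Omega\|^2=\|\overline{\hat\nu}(m-H)\tilde Z_j^\dagger\Omega\|^2
\leq Ce^{-2\pi(m-\eta)(d-\eta)R}\:.
$$
It suffices to choose $\eta$ so that $2\pi(m-\eta)(d-\eta)\geq2\pi md-\epsilon/2$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{A} H. Araki, {\em Mathematical Theory of Quantum Fields}, Oxford University
Press (1999).

\bibitem{AH} H. Araki and R. Haag, Collision cross sections in terms of local
observables, Commun. Math. Phys. {\bf 4}, 77 (1967).

\bibitem{ABCH} R. Arias, D. Blanco, H. Casini and M. Huerta, Local temperatures and
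local terms in modular Hamiltonians, Phys. Rev. D {\bf 95}, 065005 (2017).

\bibitem{ACHP} R. Arias, H. Casini, M. Huerta and D. Pontello, Anisotropic Unruh
temperatures, Phys. Rev. D {\bf 96}, 105019 (2017).

\bibitem{AF} R. E. Arias and D. Fondevila, Modular Hamiltonian and modular flow of a
massive scalar in an interval, arXiv:2611.21739.

\bibitem{BKR} R. Ber, O. Kenneth and B. Reznik, Superoscillations underlying remote
state preparation for relativistic fields, Phys. Rev. A {\bf 91}, 052312 (2015).

\bibitem{BW} J. J. Bisognano and E. H. Wichmann, On the duality condition for a
Hermitian scalar field, J. Math. Phys. {\bf 16}, 985 (1975).

\bibitem{B} H.-J. Borchers, The CPT-theorem in two-dimensional theories of local
observables, Commun. Math. Phys. {\bf 143}, 315 (1992).

\bibitem{BCM} H. Bostelmann, D. Cadamuro and C. Minz, On the mass dependence of the
modular operator for a double cone, Ann. Henri Poincar\'e (2023), arXiv:2209.04681.

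\bibitem{BuW} D. Buchholz and E. H. Wichmann, Causal independence and the
energy-level density of states in local quantum field theory, Commun. Math. Phys.
{\bf 106}, 321 (1986).

\bibitem{C} D. P. L. Castrigiano, Causal localizations of the massive scalar boson,
Lett. Math. Phys. {\bf 114}, 2 (2024).

\bibitem{CMS} A. Chialastri, C. Minz and K. Sanders, Bounds on relative modular
Hamiltonians in general QFT, arXiv:2605.27198.

\bibitem{EDTP} V. Eisler, G. Di Giulio, E. Tonni and I. Peschel, Entanglement
Hamiltonians for non-critical quantum chains, J. Stat. Mech. 103102 (2020).

\bibitem{FC} R. Falcone and C. Conti, Realistic prospects for testing a relativistic
local quantum measurement inequality, arXiv:2601.10354.

\bibitem{F} K. Fredenhagen, On the modular structure of local algebras of
observables, Commun. Math. Phys. {\bf 97}, 79 (1985).

\bibitem{HC} H. Halvorson and R. Clifton, No place for particles in relativistic
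quantum theories?, Philos. Sci. {\bf 69}, 1 (2002).

\bibitem{HL} P. D. Hislop and R. Longo, Modular structure of the local algebras
associated with the free massless scalar field theory, Commun. Math. Phys. {\bf 84},
71 (1982).

\bibitem{HLM} S. Hollands, R. Longo and G. Morsella, Bekenstein's bound for wave
packets, arXiv:2602.03606.

\bibitem{LdO} G. Lechner and I. R. de Oliveira, Causal quantum-mechanical
localization observables in lattices of real projections, arXiv:2602.11392.

\bibitem{L} R. Longo, A Bekenstein-type bound in QFT, Commun. Math. Phys. {\bf 406}
(2025).

\bibitem{M1} V. Moretti, Spatial localization of relativistic quantum systems: the
commutativity requirement and the locality principle. Part I: a general analysis,
arXiv:2604.03729.

\bibitem{M2} V. Moretti, Spatial localization of relativistic quantum systems: the
commutativity requirement and the locality principle. Part II: a model from local
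QFT, arXiv:2604.04173.

\end{thebibliography}

\end{document}
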